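\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Partial monopole sums]
{Partial monopole sums. From M2-branes to M5-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaiotto and Lee conjectured that the superconformal index of $N$ M2-branes
has a giant graviton expansion whose coefficients are the indices of
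M5-branes, and asked for a derivation of these coefficients.
We prove that the expansion exists, for all $N$ and with all four variables
free, and we determine its coefficients as sums over plane partitions.
The inverse expansion, conjectured by Imamura, is proved as well.
We free the two
halves of a bilateral sum and then take residues.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

M-theory has two kinds of brane, and each comes with a sequence of power
series, its superconformal indices. The index $I_N$ of $N$ M2-branes is an
explicit sum of matrix integrals. The index $M_k$ of $k$ M5-branes belongs
to a six-dimensional theory without a known Lagrangian, and is far less
accessible. In 2021 Gaiotto and Lee \cite[\S 5]{GL} found experimentally
that one sequence seems to determine the other through the
\emph{giant graviton expansion}
\begin{equation}\label{GG}
I_N=I_{\infty}\sum_{k=0}^{\infty}a^{kN}M_k .
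\end{equation}
Imamura \cite[Eq.~(55)]{Im} proposed and tested the inverse relation
\begin{equation}\label{GGinv}
M_k=M_{\infty}\sum_{N=0}^{\infty}a^{-kN}I_N .
\end{equation}
Related multiple sums had appeared in \cite{AFIMY}.

Here $a$ is one of four variables $a,b,x,y$. Write
$(z;a)_n=\prod_{j=0}^{n-1}(1-za^j)$. For $b=x=y=0$ one has $I_N=1/(a;a)_N$
and $M_k=1/(a^{-1};a^{-1})_k$, and both formulas come down to Euler's
\begin{equation}\label{Euler}
(za;a)_{\infty}=\sum_{k=0}^{\infty}\frac{z^k}{(a^{-1};a^{-1})_k},
\qquad 0<|a|<1 .
\end{equation}

To describe the general case we put
\begin{equation}\label{vars}
t=ab,\qquad q=txy,\qquad c=1/a,\qquad P=(1-t)(1-x)(1-y).
\end{equation}
For an integer combination of monomials $\nu\neq1$ let
$\Exp[\sum d_{\nu}\nu]=\prod(1-\nu)^{-d_{\nu}}$, and let a bar invert all
monomials. For a finitely supported sequence $\bn=(n_m)$ of nonnegative
integers, $\int_{\bn}$ is the normalized Haar integral over
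$\prod_m U(n_m)$, and $X_m$ is the sum of the eigenvalues in the $m$th
factor. With $h=P/(1-q)$ and $\phi=(xy)^{1/2}(1-t)/(1-q)$ define
\begin{multline}\label{J}
J(\bn)=\int_{\bn}\Exp\Bigl[\sum_{m,m'\in\Z}
\bigl(\delta_{mm'}-hq^{|m-m'|/2}\bigr)X_m\bar X_{m'}\\
+\phi\sum_{m\in\Z}q^{|m|/2}(X_m+\bar X_m)\Bigr].
\end{multline}
The M2-brane index is the ``monopole sum''
\begin{equation}\label{IN}
I_N=\sum_{\sum_m n_m=N}J(\bn)\prod_{m=1}^{\infty}a^{mn_m}b^{mn_{-m}} .
\end{equation}
This is the index of the three-dimensional $U(N)$ gauge theory with one
adjoint and one fundamental hypermultiplet, the ADHM description used in
\cite{GL}. The integer $n_m$ counts the magnetic fluxes equal to $m$.

The four-dimensional analogue of \eqref{GG} has no sum over fluxes, and
was recently proved by Huang \cite{Hu}. Gaiotto and Lee name the monopole
sectors as the obstacle to deriving the coefficients in \eqref{GG}, and
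list its removal among their open questions \cite[\S1.1]{GL}. Special
limits are treated in \cite{GL,HNO}, and further evidence is given in
\cite{CDMMS}. The closest work is that of Bullimore and Mouland
\cite{BM1,BM2}. They propose an instanton formula for the M5-brane index,
test it against giant graviton data, and conjecture that it obeys
\eqref{GGinv}.

Our purpose is to prove \eqref{GG} and \eqref{GGinv} with an explicit
$M_k$. Let $\bl=(\lambda^1,\dots,\lambda^k)$ be a tuple of partitions of
total size $|\bl|$. For the square of $\lambda^i$ in row $r$ and column $p$
put
\begin{equation*}
\omega_{ij}=q^{j-i}\,x^{\lambda^i_r-p+1}\,y^{r-(\lambda^j)'_p},
\end{equation*}
where the prime denotes conjugation. We define
\begin{equation}\label{Zk}
Z_k=\sum_{\lambda^1\supseteq\cdots\supseteq\lambda^k}(ct^{1-k})^{|\bl|}
\prod_{i,j=1}^k\:\prod_{(r,p)\in\lambda^i}
\frac{(1-t\omega_{ij})(1-q/\omega_{ij})}{(1-\omega_{ij})(1-xy/\omega_{ij})},
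\end{equation}
a sum over plane partitions of height at most $k$, and from now on
\begin{equation}\label{Mk}
M_k=\Exp\biggl[\frac{(q-xy)(1-q^k)}{(1-q)(1-x)(1-y)}\biggr]Z_k .
\end{equation}

\begin{theorem}\label{T1}
Each $M_k$ lies in $\Z[[c,t,x,y]]$. Under \eqref{vars}, the coefficient of
any monomial in $b,x,y$ in $I_N$ or $M_k$ sums to a rational function of
$a$. For $0<|a|<1$ the limit $I_{\infty}$ exists, and \eqref{GG} holds
coefficientwise for all integers $N$, with $I_N=0$ for $N<0$.
\end{theorem}

The same rational functions may be evaluated outside the unit circle.

\begin{theorem}\label{T2}
For $|a|>1$ the limit $M_{\infty}$ exists, and \eqref{GGinv} holds
coefficientwise for all $k\geq0$.
\end{theorem}

The six-dimensional theory has no mathematical definition, but three values
of its index are firmly predicted. For $k=1$ it is the index of a free
tensor multiplet, and for $k=\infty$ that of supergravity on
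$AdS_7\times S^4$ \cite{BBMR}. For $t=1$ it is the vacuum character of the
$W$-algebra of $\mathfrak{gl}_k$ \cite{BRR}. Our series takes all three.

\begin{theorem}\label{T3}
Let
\begin{equation*}
g=\frac{c+q-bx-by-xy+cq(b+x+y-c-q)}{(1-c)(1-q)(1-b)(1-x)(1-y)}.
\end{equation*}
Then
\begin{gather*}
M_1=\Exp\biggl[\frac{c+q-bx-by-xy+cq}{(1-b)(1-x)(1-y)}\biggr],\qquad
M_{\infty}=\Exp[g],\\
M_k\big|_{t=1}=\prod_{i=1}^k\frac{1}{(c^i;c)_{\infty}} .
\end{gather*}
Moreover $I_{\infty}=\Exp[-1-g]$, with $g$ now expanded in powers of $a$.
\end{theorem}

The series \eqref{Zk} is a specialized instanton partition function, and
\eqref{Mk} may well agree with the proposal of \cite{BM1,BM2}. We have not
compared the two, and claim no priority for \eqref{Mk} as a candidate for
the M5-brane index. Our contribution is the proof that it is the
coefficient dictated by \eqref{IN}.

The strategy has a parallel in Warnaar's paper \cite{W}, which rests on
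\begin{equation*}
1+\sum_{n=1}^{\infty}(-1)^nq^{\binom n2}(a^n+b^n)
=(q,a,b;q)_{\infty}\sum_{n=0}^{\infty}\frac{(ab/q;q)_{2n}q^n}{(q,a,b,ab;q)_n}
\end{equation*}
for independent $a,b,q$. This frees the two halves of Jacobi's triple
product from the constraint $ab=q$. Warnaar moves the point at which the
bilateral sum is cut, brings in Bailey pairs, and finds new identities as
residues. The parallel is with this method rather than the identity itself. The fluxes in
\eqref{IN} also run over $\Z$, with halves weighted by $a^m$ and $b^m$ and
tied by $ab=t$. With the tie removed, $I_N$ is seen to belong to a Bailey
pair. The residue of $\sum_N I_Nu^N$ at $u=a^{-k}$ then cuts the line of
fluxes at $m=k$, leaving two independent partial sums.

To write these down let
\begin{equation*}
\kappa_{ij}=\frac{q^{|i-j|/2}-q^{(i+j)/2}}{1-q},
\end{equation*}
and for $\bn=(n_1,n_2,\dots)$ put
\begin{multline}\label{K}
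K_k(\bn)=\int_{\bn}\Exp\Bigl[\sum_{i,j\geq1}
(\delta_{ij}-P\kappa_{ij})X_i\bar X_j\\
+(xy)^{1/2}(1-t)\sum_{j\geq1}\kappa_{jk}(X_j+\bar X_j)\Bigr].
\end{multline}
Both $J(\bn)$ and $K_k(\bn)$ lie in $\Z[[t,x,y]]$, because a change of sign
of $q^{1/2}$ or $(xy)^{1/2}$ can be absorbed into the unitary matrices. The
\emph{partial monopole sum} is
\begin{equation}\label{Sk}
S_k=\sum_{\bn}K_k(\bn)\prod_{j\geq1}\bigl(c^jt^{j-\min(j,k)}\bigr)^{n_j}.
\end{equation}
Everything depends on the following evaluation.

\begin{theorem}\label{Tkey}
For $k\geq0$ we have $S_k=S_0Z_k$.
\end{theorem}

Theorem~\ref{Tkey} is proved in section~\ref{sec2}. In section~\ref{sec3}
we find the Bailey pair, and in section~\ref{sec4} we compute the residues,
which gives Theorems~\ref{T1} and~\ref{T2}. Theorem~\ref{T3} is the subject
of section~\ref{sec5}, and section~\ref{sec6} records what remains open. A
lemma on analytic continuation is left to an appendix.

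\section{Proof of Theorem \ref{Tkey}}\label{sec2}

We may assume $k\geq1$. The proof has three steps. We write the coefficient
of $c^n$ in $S_k$ as the continuation of one integral over $U(n)$, split
off $S_0$, and evaluate the remainder by localization.

For the moment $s$ is a variable independent of $t,x,y$. We abbreviate
$e=t+x+y$. For a symmetric Laurent polynomial $F$ in $z_1,\dots,z_n$ and
$X=z_1+\cdots+z_n$ let
\begin{equation*}
\langle F\rangle_s=\int_{U(n)}\Exp[sX\bar X]\,F(X).
\end{equation*}
Write $|\bn|=\sum_j jn_j$, $\sigma=\sum_{i,j}\min(i,j)n_in_j$ and
$[j]=q^{(1-j)/2}+q^{(3-j)/2}+\cdots+q^{(j-1)/2}$.

\begin{lemma}\label{Lstring}
The series $\langle F\rangle_s$ is a rational function of $s$ with poles
only at roots of unity. For $s=1/q$ with $0<q<1$ its value is
\begin{equation*}
(-1)^n\sum_{|\bn|=n}q^{(n^2+\sigma)/2}\int_{\bn}
\Exp\Bigl[\sum_{i,j}\bigl(\delta_{ij}-(1-q)\kappa_{ij}\bigr)X_i\bar X_j\Bigr]
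F\Bigl(\sum_j[j]X_j\Bigr).
\end{equation*}
\end{lemma}

This is a form of the expansion of nested contour integrals into strings,
see \cite[\S3.2]{BC}. A proof is in the appendix. We apply it to
\begin{equation*}
A_n[f]=s^{-n^2}\Bigl\langle\Exp[(1-s)eX\bar X]\prod_{i=1}^nf(z_i)
\Bigr\rangle_s,\qquad
f_{\beta}(z)=\frac{(1-s^k\beta/z)(1-s^k\beta z)}{(1-\beta/z)(1-\beta z)},
\end{equation*}
expanded in powers of $t,x,y,\beta$. Fix $0<q<1$ and $s=1/q$. Since
$(1-s)[i][j]=\kappa_{ij}-s\bar\kappa_{ij}$, the lemma gives
\begin{multline}\label{Astring}
A_n[f_{\beta}]=(-1)^n\sum_{|\bn|=n}q^{(3n^2+\sigma)/2}\int_{\bn}
\Exp\Bigl[\beta s^{(k-1)/2}\sum_j(\kappa_{jk}-s\bar\kappa_{jk})(X_j+\bar X_j)\\
+\sum_{i,j}\bigl(\delta_{ij}-(1-q-e)\kappa_{ij}-es\bar\kappa_{ij}\bigr)
X_i\bar X_j\Bigr].
\end{multline}
The terms with $\bar\kappa$ contribute only to the numerator. Hence
\eqref{Astring} is analytic for $|t|,|x|,|y|<1$ and $|\beta|<q^{(k-1)/2}$.
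In particular we may take $t,x,y\in(0,1)$ with $txy=q$, and
$\beta=\beta_0=(xy)^{1/2}q^{(k-1)/2}$.

Now apply $\Exp[-\nu]=-\nu\Exp[-1/\nu]$ to each monomial in the terms with
$\bar\kappa$. This turns the integrand into that of \eqref{K}. To collect
the factors $-\nu$, note that $\kappa_{ij}$ has $\min(i,j)$ monomials, with
product $q^{(ij-\min(i,j))/2}$. The double sum thus yields
$(-1)^{\sigma}q^{-(3n^2+\sigma)/2}$, which cancels the prefactor because
$\sigma\equiv n\pmod2$. The single sum yields
$\prod_j(t^{-\min(j,k)}q^{-jk})^{n_j}$. Therefore
\begin{equation}\label{SA}
S_k=\sum_{n=0}^{\infty}(ctq^k)^nA_n[f_{\beta_0}],\qquad
S_0=\sum_{n=0}^{\infty}(ct)^nA_n[1].
\end{equation}

For the second step $s$ is again independent. Let $\mathbb V_r$ be the
space of tuples $(B_1,B_2,B_3;v_1,\dots,v_k)$ of three endomorphisms and $k$
vectors of $\C^r$. Call a tuple stable if the vectors generate $\C^r$ under
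the endomorphisms. The quotient $\cQ_r$ of the stable locus by $GL_r$ is
smooth, and it is projective over the affine quotient of the space of
triples. Let $\cV$ be its tautological bundle and $\Omega$ its cotangent
bundle.

A torus acts so that the entries of $B_1,B_2,B_3,v_i$ are functions of
weights $x,y,t,w_i$. With $W=w_1+\cdots+w_k$, stability gives a surjection
$W\oplus e\cV\to\cV$. Its kernel $\cE$ is a vector bundle of rank $k+2r$,
and $\Omega=\cE\otimes\bar{\cV}$ in equivariant $K$-theory. For a bundle
$\mathcal F$ put $\Exp[-\mathcal F]=\sum_i(-1)^i\Lambda^i\mathcal F$.

Let $\psi$ be a power series with $\psi(0)=1$, and let $\psi(\cV)$ be the
product of $\psi$ over the $K$-theoretic Chern roots of $\cV$. We define
the equivariant Euler characteristic
\begin{equation*}
H_r[\psi]=\chi\bigl(\cQ_r,\Exp[-s\Omega]\,\psi(\cV)\bigr).
\end{equation*}
In each degree in the $w_i$ this is a Laurent polynomial divided by factors
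$1-\nu$, where $\nu$ is a monomial in $t,x,y$ with nonnegative exponents.

\begin{proposition}\label{Pwall}
For $f(z)=\psi(z)\prod_{i=1}^k(1-sw_i/z)/(1-w_i/z)$, expanded in powers of
the $w_i$,
\begin{equation*}
A_n[f]=\sum_{r=0}^n s^{k(n-r)-r^2}H_r[\psi]\,A_{n-r}[1].
\end{equation*}
\end{proposition}

\begin{proof}
We use the nonabelian localization argument of \cite{TW}. Stratify
$\mathbb V_n$ by the dimension $r$ of the subspace generated by the vectors.
The $r$th stratum is smooth. It is induced, from the parabolic subgroup
that preserves $\C^r$, by the block triangular tuples whose first block is
stable.

Let $Y$ be the character of $\C^n/\C^r$. The conormal bundle of the stratum
is $\cE\bar Y$, so cohomology with supports contributes $\Exp[\cE\bar Y]$,
expanded in \emph{positive} powers of $Y$. The functions of the
off-diagonal blocks contribute $\Exp[e\bar{\cV}Y]$, and the cohomology of
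the unipotent radical contributes $\Exp[-\bar{\cV}Y]$. Taking invariants we
find, for every symmetric Laurent polynomial $F$,
\begin{multline*}
\int_{U(n)}\Exp[eX\bar X+W\bar X]F(X)\\
=\sum_{r=0}^n\int_{U(n-r)}\Exp[eY\bar Y]\,
\chi\Bigl(\cQ_r,\Exp\bigl[\cE\bar Y+(e-1)\bar{\cV}Y\bigr]F(\cV+Y)\Bigr).
\end{multline*}
Apply this term by term to the expansion of
\begin{equation*}
F(X)=\Exp\bigl[-s\bigl((e-1)X\bar X+W\bar X\bigr)\bigr]\prod_i\psi(z_i).
\end{equation*}
The left side becomes $s^{n^2}A_n[f]$. On the right, the factors that are
not of degree zero in $Y$ are
\begin{equation*}
\Exp[(1-s)\cE\bar Y]\,\Exp[(1-s)(e-1)\bar{\cV}Y]\,\psi(Y).
\end{equation*}
As $\cE$ is a vector bundle, the first of these is a product of
$(k+2r)(n-r)$ factors $(s-1/\eta)/(1-1/\eta)$, one for each Chern root
$\eta$ of $\cE\bar Y$. The whole expression is therefore $s^{(k+2r)(n-r)}$
plus terms of positive degree in $Y$, and these terms integrate to zero.
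The $r$th summand is thus $s^{(k+2r)(n-r)+(n-r)^2}H_r[\psi]A_{n-r}[1]$.
\end{proof}

It remains to compute $H_r$ when $txys=1$. By a solid partition we mean a
finite set of monomials in the four letters $x,y,t,s$ that is closed under
taking divisors. For a $k$-tuple $\bl$ of partitions put
\begin{equation}\label{VT}
V=\sum_{i=1}^kw_i\sum_{(r,p)\in\lambda^i}x^{p-1}y^{r-1},\qquad
T=W\bar V+xy\bar WV-(1-x)(1-y)V\bar V .
\end{equation}
By \cite[Thm.~2.11]{NY}, $T$ is a sum of $2k|\bl|$ monomials. They are
$\omega$ and $xy/\omega$, where
\begin{equation}\label{omega}
\omega=(w_i/w_j)\,x^{\lambda^i_r-p+1}y^{r-(\lambda^j)'_p},
\qquad 1\leq i,j\leq k,\quad (r,p)\in\lambda^i .
\end{equation}

\begin{proposition}\label{Ploc}
Let $s=1/(txy)$.

\textup{(i)} Let $w_i=s^{i-1}$. There are rational functions $d_{\tau}$ of
$t,x,y$, independent of $\psi$, such that
\begin{equation*}
H_r[\psi]=\sum_{\tau}d_{\tau}\prod_{\nu\in\tau}\psi(\nu).
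\end{equation*}
The sum is over the solid partitions of size $r$ that do not contain $s^k$.

\textup{(ii)} Let the $w_i$ be generic, and let
$\psi(z)=\varphi(z)\prod_i(1-z/(tw_i))$ with $\varphi$ a polynomial. Then
\begin{equation*}
H_r[\psi]=s^{r^2}\sum_{|\bl|=r}\:\prod_{\omega\in T}\frac{1-s\omega}{1-\omega}
\:\prod_{\nu\in V}\Bigl(\varphi(\nu)\prod_{i=1}^k(1-xy\nu/w_i)\Bigr).
\end{equation*}
\end{proposition}

The proof borrows the Koszul complex of a potential from \cite[\S3]{Ok}, and
the two-periodic complex from the treatment of Nekrasov's solid partition
sums \cite{Ne} by Kool and Rennemo \cite{KR}.

\begin{proof}
The function $\Phi=\tr B_3[B_1,B_2]$ has weight $1/s$. So $d\Phi$ is an
invariant section of $s\Omega$, and its zero scheme is the locus where the
$B_i$ commute. In both cases the fixed components $C$ of the torus are
projective, and we use the localization formula \cite{Th}.

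(i) The flow $\dot v_i=v_{i+1}$, with $v_{k+1}=0$, preserves $\Phi$ and
defines an invariant section $\xi$ of the dual of $s\Omega$. Let $\cB_C$ be
the weight zero part of $s\Omega|_C$. The contribution of $C$ contains the
factor $\Exp[-\cB_C]$. The odd operator $d\Phi\wedge{}+\iota_{\xi}$ on
$\Lambda^{\bullet}\cB_C$ has square zero, and is contractible wherever
$d\Phi$ or $\xi$ is nonzero. Hence $\Exp[-\cB_C]$ is a difference of two
sheaves supported on the common zeros.

At a common zero the $B_i$ commute, and there is a $B_4$ commuting with
them such that $B_4v_i=v_{i+1}$. Such a point is determined by the
annihilator of $v_1$, an ideal of colength $r$ in $\C[B_1,\dots,B_4]$
containing $B_4^k$. At a fixed point this ideal is homogeneous and the $B_i$
act nilpotently. A nonzero homogeneous polynomial is a monomial times a
polynomial in $B_1B_2B_3B_4$ with nonzero constant term, and the second
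factor acts invertibly. So the ideal is monomial.

The support thus consists of finitely many points, labelled by solid
partitions $\tau$. The fibre of $\cV$ at such a point has character
$\sum_{\nu\in\tau}\nu$, and (i) follows.

(ii) Now $H_r[\psi]=\chi(\cQ_r,\Exp[-\cB]\varphi(\cV))$ with
$\cB=s\Omega\oplus t^{-1}\bar W\cV$. This bundle has the invariant section
$(d\Phi,B_3v_1,\dots,B_3v_k)$. By stability its zero scheme is given by
$B_3=0$ and $[B_1,B_2]=0$, and so is the Quot scheme of length $r$ quotients
of $\mathcal O_{\C^2}^k$. The fixed points of this scheme are the tuples
$\bl$, and there $\cV$ has character $V$.

Let $\mathfrak a_i$ be the ideal of $\lambda^i$. The Zariski tangent space
at $\bl$ is
$\bigoplus_{i,j}(w_j/w_i)\Hom(\mathfrak a_i,\mathcal O/\mathfrak a_j)$. It
has no invariants, since the terms with $i=j$ are tangent spaces of Hilbert
schemes of the plane at isolated fixed points. Furthermore, a direct
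calculation from \eqref{VT} shows that at $\bl$
\begin{align*}
\Omega&=T-xy\bar WV+G,\\
\Omega-\cB&=(1-s)T-xy\bar WV+G-\bar G,
\end{align*}
where $G=(t+xy)V\bar V$. Let $\delta$ be the constant term of $G$. Then the
component $C$ through $\bl$ has dimension $\delta$, and the weight zero part
$\cB_C$ of $\cB|_C$ has rank $\delta$.

Our section of $\cB_C$ therefore has only nondegenerate zeros, and
$\Exp[-\cB_C]$ is $(-1)^{\delta}$ times the sum of their structure sheaves.
Components without a zero contribute nothing. So $\bl$ contributes
$(-1)^{\delta}\Exp[\Omega-\cB]\prod_{\nu\in V}\varphi(\nu)$. Finally
$\Exp[\nu-1/\nu]=-1/\nu$, and $G$ has $2r^2$ monomials with product
$s^{-r^2}$. Hence $\Exp[G-\bar G]=(-1)^{\delta}s^{r^2}$, which gives (ii).
\end{proof}

We can now finish. Take $w_i=\beta s^{i-1}$ and $f=f_{\beta}$ in
Proposition~\ref{Pwall}, and put $s=1/q=1/(txy)$. By homogeneity the factor
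$H_r$ that occurs is $H_r[\psi_{\gamma}]$ at $w_i=s^{i-1}$, where
\begin{equation*}
\psi_{\gamma}(z)=\frac{1-s^k\gamma z}{1-\gamma z},\qquad\gamma=\beta^2 .
\end{equation*}
By Proposition~\ref{Ploc}(i) this is rational in $\gamma$. It is regular at
$\gamma_0=\beta_0^2=q^k/t$, because no monomial in $x,y,t,s$ with exponent
of $s$ below $k$ equals $ts^k$. By \eqref{Astring}, Proposition~\ref{Pwall}
thus remains valid at $\beta=\beta_0$, and \eqref{SA} gives
\begin{equation}\label{SH}
S_k=S_0\sum_{r=0}^{\infty}(ctq^k)^rs^{-r^2}H_r[\psi_{\gamma_0}].
\end{equation}
Here
\begin{equation*}
\psi_{\gamma_0}(z)=\frac{1-z/t}{1-q^kz/t}
=\prod_{i=1}^k\frac{1-z/(tw_i)}{1-xyz/w_i}.
\end{equation*}

Choose a polynomial $\varphi$ that agrees with $\prod_i(1-xyz/w_i)^{-1}$ at
$z=0$ and at all monomials in $x,y,s$ of degree less than $r$. Let
$\psi(z)=\varphi(z)\prod_i(1-z/(tw_i))$. Then $\psi$ and $\psi_{\gamma_0}$
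agree at these monomials, and both vanish at $z=t$. A solid partition that
does not contain $t$ consists of monomials in $x,y,s$. So
$H_r[\psi_{\gamma_0}]=H_r[\psi]$ by Proposition~\ref{Ploc}(i).

No monomial of $T$ becomes $1$ at $w_i=s^{i-1}$, and we may specialize
Proposition~\ref{Ploc}(ii) to get
\begin{equation}\label{HT}
s^{-r^2}H_r[\psi_{\gamma_0}]
=\sum_{|\bl|=r}\:\prod_{\omega\in T}\frac{1-s\omega}{1-\omega}.
\end{equation}
The monomials \eqref{omega} are now the $\omega_{ij}$, and
\begin{equation*}
(1-s\omega)(1-sxy/\omega)=(qt)^{-1}(1-t\omega)(1-q/\omega).
\end{equation*}
Thus \eqref{SH} has the summand of \eqref{Zk}, but summed over all tuples.
If $\lambda^{i+1}\not\subseteq\lambda^i$, take the first row in which
$\lambda^{i+1}$ is longer than $\lambda^i$. Its last square has
$\omega_{i+1,i}=xy/q=1/t$, and the summand vanishes. This proves
Theorem~\ref{Tkey}.

\section{Monopole sums and Bailey pairs}\label{sec3}

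We return to \eqref{IN}, and at first treat $a$, $b$ and $t$ as
independent, keeping $q=txy$. In fact we give every flux its own variable
and define
\begin{equation*}
\Psi=\prod_{m\in\Z}(1-u_m)\sum_{\bn}J(\bn)\prod_{m\in\Z}u_m^{n_m}.
\end{equation*}
Let $p_{\lambda}$ be the power sum symmetric functions and $\chi^{\rho}$ the
irreducible characters of the symmetric groups. By the orthogonality of
Schur functions,
\begin{equation}\label{E}
E_{\lambda\mu}(u):=(1-u)\sum_{n=0}^{\infty}u^n
\int_{U(n)}p_{\lambda}(X)p_{\mu}(\bar X)
=\sum_{\rho}\chi^{\rho}(\lambda)\chi^{\rho}(\mu)u^{\ell(\rho)},
\end{equation}
where $|\rho|=|\lambda|=|\mu|$. This polynomial has degree at most
$|\lambda|$. It equals $1$ if $\lambda$ and $\mu$ are both empty, and is
divisible by $u$ otherwise. To obtain $\Psi$ we expand the integrand of
\eqref{J} in power sums and replace each
$p_{\lambda^m}(X_m)p_{\mu^m}(\bar X_m)$ by $E_{\lambda^m\mu^m}(u_m)$.

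\begin{proposition}\label{Prat}
Let $\Psi(u)$ be the result of setting $u_m=ua^m$ and $u_{-m}=ub^m$ for
$m\geq0$, so that
\begin{equation}\label{grand}
\sum_{N=0}^{\infty}I_Nu^N=\frac{\Psi(u)}{(1-u)(ua;a)_{\infty}(ub;b)_{\infty}}.
\end{equation}
The coefficient in $\Psi(u)$ of any monomial in $t,x,y$ is a polynomial in
$u,a,b$ divided by factors $1-a^j$ and $1-b^j$.
\end{proposition}

\begin{proof}
Work modulo terms of degree greater than $d$ in $t,x,y$. Only the terms with
$\sum_m(|\lambda^m|+|\mu^m|)\leq2d$ survive, which bounds the degree in $u$.
Such a term is given by one of finitely many lists of nonempty pairs
$(\lambda,\mu)$, together with the fluxes $m_1<\cdots<m_r$ that carry them.

Consider the gaps between consecutive elements of $\{0,m_1,\dots,m_r\}$.
Once a gap exceeds $d$, the coefficient of the term no longer depends on
it, since every power of $q$ in \eqref{J} that spans the gap is then
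negligible. Each $u_{m_i}$ occurs to a positive power. So the sum over a gap
is, up to finitely many terms, a geometric series with ratio $a^j$ or $b^j$
for some $j\geq1$.
\end{proof}

Now restore $t=ab$ and write
\begin{equation*}
R(u)=\frac{\Psi(u)}{(ub;b)_{\infty}}=\sum_{r=0}^{\infty}\alpha_ru^r .
\end{equation*}
This is a power series in $b,x,y$ with constant term $1$, and $R(0)=1$. Its
coefficients are polynomials in $u$ and rational in $a$, with poles only at
roots of unity. Equation \eqref{grand} becomes
\begin{equation}\label{BP}
I_N=\sum_{r=0}^N\frac{\alpha_r}{(a;a)_{N-r}} .
\end{equation}
So $(\alpha,I)$ is a Bailey pair relative to $0$ in base $a$, and only
finitely many $\alpha_r$ matter at any given order in $b,x,y$.

\begin{corollary}\label{Cexp}
Let
\begin{equation}\label{Fk}
F_k=\frac{R(c^k)}{R(1)\,(c;c)_k}.
\end{equation}
Then $I_{\infty}=R(1)/(a;a)_{\infty}$ for $0<|a|<1$, and
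$F_{\infty}=1/(R(1)(c;c)_{\infty})$ for $|a|>1$. In these respective ranges
\eqref{GG} and \eqref{GGinv} hold with $F_k$ in place of $M_k$.
\end{corollary}

\begin{proof}
Let $0<|a|<1$. For any integer $N$, \eqref{BP} and \eqref{Euler} give
\begin{equation*}
(a;a)_{\infty}I_N=\sum_{r}\alpha_r(a^{N-r+1};a)_{\infty}
=\sum_{k=0}^{\infty}\frac{a^{kN}R(c^k)}{(c;c)_k}.
\end{equation*}
For $|a|>1$ we use \eqref{Euler} in base $c$, followed by \eqref{BP}:
\begin{equation*}
R(1)(c;c)_{\infty}F_k=R(c^k)(c^{k+1};c)_{\infty}
=\sum_{r,n}\frac{\alpha_rc^{k(r+n)}}{(a;a)_n}
=\sum_{N=0}^{\infty}c^{kN}I_N .
\end{equation*}
Letting $N\to\infty$ in the first display and $k\to\infty$ in the second
gives the two limits.
\end{proof}

\section{Residual identities}\label{sec4}

Up to a simple factor, $R(c^k)$ is the residue of \eqref{grand} at
$u=a^{-k}$. At this point $u_k=1$, so we must compute $\Psi$ at $u_k=1$. A
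similar Gaussian integration, at flux zero, was used by Kim \cite{Kim} in
his study of the large $N$ index.

By \eqref{E} we have $E_{\lambda\mu}(1)=z_{\lambda}\delta_{\lambda\mu}$,
with $z_{\lambda}$ the order of the centralizer of a permutation of cycle
type $\lambda$. In other words, the $p_r(X_k)$ become independent complex
Gaussian variables of variance $r$. The terms of \eqref{J} that involve
$X_k$ are $(1-h)X_k\bar X_k+L'X_k+L\bar X_k$, where
\begin{equation*}
L=\phi q^{k/2}-h\sum_{m\neq k}q^{|m-k|/2}X_m
\end{equation*}
and $L'$ is the same with $\bar X_m$ in place of $X_m$. The Gaussian average
of their $\Exp$ is $C_0\Exp[LL'/h]$, with
$C_0=\prod_{r\geq1}h(t^r,x^r,y^r)^{-1}$.

Adding $LL'/h$ to the other terms of \eqref{J} has three effects.
\begin{enumerate}
\item It creates the constant
$\phi^2q^k/h=q^k(xy-q)/((1-q)(1-x)(1-y))$.
\item The coefficient of $X_m\bar X_{m'}$ becomes
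\begin{equation*}
\delta_{mm'}-h\bigl(q^{|m-m'|/2}-q^{(|m-k|+|m'-k|)/2}\bigr).
\end{equation*}
This vanishes if $k$ lies between $m$ and $m'$. Otherwise it equals
$\delta_{ij}-P\kappa_{ij}$, with $i=|m-k|$ and $j=|m'-k|$.
\item The coefficient of $X_m+\bar X_m$ becomes
$\phi(q^{|m|/2}-q^{(k+|m-k|)/2})$. This vanishes for $m>k$, and for $m=k-j$
it equals $(xy)^{1/2}(1-t)\kappa_{jk}$.
\end{enumerate}
The fluxes above $k$ thus give the integrand of $K_0$, those below $k$ give
that of $K_k$, and the two do not interact. If
\begin{equation*}
\Psi_k(v_1,v_2,\dots)=\prod_{j\geq1}(1-v_j)
\sum_{\bn}K_k(\bn)\prod_{j\geq1}v_j^{n_j},
\end{equation*}
then we have shown that
\begin{equation}\label{cut}
\Psi\big|_{u_k=1}=C_0\Exp[\phi^2q^k/h]\,
\Psi_0(u_{k+1},u_{k+2},\dots)\,\Psi_k(u_{k-1},u_{k-2},\dots).
\end{equation}

At each order in $t,x,y$ both sides have bounded degree in the $u_m$. So we
may substitute the values belonging to $u=c^k$ and $t=ab$, working in
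$\Q((a))[[b,x,y]]$. These values are
\begin{equation*}
u_{k+j}=a^j,\qquad u_{k-j}=v_j:=c^jt^{j-\min(j,k)} .
\end{equation*}
The factor $C_0\Psi_0(a,a^2,\dots)$ is invertible and independent of $k$,
and cancels from \eqref{Fk}. Since $v_j=c^kb^{j-k}$ for $j\geq k$, the
coefficients of $\Psi_k(v_1,v_2,\dots)$ are Laurent polynomials in $a$.
Also $(c;c)_k(c^kb;b)_{\infty}=\prod_j(1-v_j)$. Hence
\begin{equation*}
F_k=\Exp\bigl[\phi^2(q^k-1)/h\bigr]\frac{\tilde S_k}{\tilde S_0},\qquad
\tilde S_k=\frac{\Psi_k(v_1,v_2,\dots)}{\prod_j(1-v_j)},
\end{equation*}
an identity in $\Q(a)[[b,x,y]]$.

Now expand all rational functions in powers of $c$, and write $b=ct$. Then
$\tilde S_k$ becomes the partial monopole sum \eqref{Sk}, and
Theorem~\ref{Tkey} gives
\begin{equation*}
F_k=\Exp\biggl[\frac{(q-xy)(1-q^k)}{(1-q)(1-x)(1-y)}\biggr]\frac{S_k}{S_0}=M_k .
\end{equation*}
The series $S_k$ and $S_0$ lie in $\Z[[c,t,x,y]]$ and have constant term
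$1$, so $M_k$ lies in the same ring. Together with \eqref{BP} and
Corollary~\ref{Cexp} this proves Theorems~\ref{T1} and~\ref{T2}.

Theorem~\ref{T1} can also be written as a partial theta function identity.

\begin{corollary}
Let $0<|a|<1$. At any fixed order in $b,x,y$, and for $|u|$ sufficiently
large,
\begin{equation*}
\sum_{N=0}^{\infty}(-u)^Na^{\binom N2}I_N
=I_{\infty}\,(a,u,a/u;a)_{\infty}
\sum_{k=0}^{\infty}(-u)^{-k}a^{-\binom k2}M_k .
\end{equation*}
\end{corollary}

To see this, multiply \eqref{GG} by $(-u)^Na^{\binom N2}$ and sum over
$N\in\Z$ using the triple product identity. The double sum converges
absolutely for large $|u|$, because by \eqref{Fk} the coefficients of
$a^{-\binom k2}M_k$ grow at most exponentially in $k$.

\section{Special values}\label{sec5}

We now prove Theorem~\ref{T3}. For $k=1$ we need the $q,t$-analogue of the
Nekrasov--Okounkov formula \cite{CRV,RW}. In our notation it reads
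\begin{equation*}
Z_1=\Exp\biggl[\frac{c(1-tx)(1-ty)}{(1-ct)(1-x)(1-y)}\biggr].
\end{equation*}
Substituting this in \eqref{Mk}, and using $ct=b$ and $bxy=cq$, gives the
stated value of $M_1$.

Next let $t=1$, so that $q=xy$ and the prefactor in \eqref{Mk} is $1$. We
check that no $\omega_{ij}$ equals $1$ or $xy$. For $j>i$ the exponent of
$x$ is at least $2$. For $j<i$ the exponent of $y$ is negative, since
$\lambda^i\subseteq\lambda^j$. For $j=i$ the exponent of $x$ is positive and
that of $y$ is not. Every fraction in \eqref{Zk} therefore equals $1$. So
$M_k$ counts plane partitions of height at most $k$, and MacMahon's formula
gives the product.

For large $k$ put $s=1/q$ and $w_i=s^{i-1}$ in \eqref{VT}. Then $V$ is the
sum of the monomials of a plane partition $\pi$ in the letters $x,y,s$, and
\begin{gather*}
(1-s)T=T_{\pi}-s^k\bar V+q^kV/t,\\
T_{\pi}=\bar V-xysV-(1-x)(1-y)(1-s)V\bar V .
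\end{gather*}
Here $T_{\pi}$ is the virtual cotangent space at $\pi$ of the Hilbert scheme
of points of $\C^3$. By \eqref{SH} and \eqref{HT},
\begin{equation*}
Z_k=\sum_{\pi}\Exp[T_{\pi}]\prod_{\nu\in\pi}
\Bigl(-\frac b{\nu}\Bigr)\frac{1-q^k\nu}{1-q^k\nu/t},
\end{equation*}
summed over $\pi$ of height at most $k$. As $k\to\infty$ the last fraction
tends $t$-adically to $1$. The limit is evaluated by Nekrasov's formula,
proved by Okounkov \cite[\S3]{Ok}, which in the present variables is
\begin{equation*}
\sum_{\pi}\Exp[T_{\pi}]\prod_{\nu\in\pi}\Bigl(-\frac b{\nu}\Bigr)
=\Exp\biggl[\frac{c(1-xy)(1-tx)(1-ty)}{(1-b)(1-c)(1-q)(1-x)(1-y)}\biggr].
\end{equation*}
The prefactor in \eqref{Mk} adds $(q-xy)/((1-q)(1-x)(1-y))$ to the argument,
and the total is $g$. Thus $M_{\infty}=\Exp[g]$.

By Corollary~\ref{Cexp} this says that $R(1)=\Exp[c/(1-c)-g]$. The argument
vanishes at $b=x=y=0$, so this is an identity in $\Q(a)[[b,x,y]]$ and may be
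used for $|a|<1$. Since $c/(1-c)+a/(1-a)=-1$, we conclude that
$I_{\infty}=\Exp[-1-g]$. Explicitly, with $z$ running over $a,b,x,y$,
\begin{equation*}
I_{\infty}=\Exp\biggl[\frac{1-q^2+q\sum_z(z-1/z)}{(1-q)\prod_z(1-z)}-1\biggr].
\end{equation*}
This is the index of supergravity on $AdS_4\times S^7$ \cite{BBMR}.

\section{Discussion}\label{sec6}

Theorems~\ref{T1} and~\ref{T2} are identities between the series \eqref{IN}
and \eqref{Mk}. That $M_k$ counts the states of M5-branes is the physical
content of the giant graviton picture. Theorem~\ref{T3} supports it, but it
cannot be proved in the absence of a definition of the theory. It would be
worthwhile to compare \eqref{Mk} with the formulas obtained from
five-dimensional gauge theory, such as that of \cite{KKKL}.

Physics also predicts symmetries that our formulas do not display. The index
$I_N$ should be symmetric in all of $a,b,x,y$, whereas \eqref{IN} shows only
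$a\leftrightarrow b$ and $x\leftrightarrow y$. Likewise $M_k$ should be
symmetric in $b,x,y$ and under $c\leftrightarrow q$. Theorem~\ref{T3}
confirms this for $k=1$ and $k=\infty$, but we have not proved it in
general. We have therefore established \eqref{GG} and \eqref{GGinv} with $a$
or $b$ as the expansion variable, and not their images under these hidden
symmetries. The multiple-sum expansions of \cite{AFIMY} also remain open.

\appendix

\section{Proof of Lemma \ref{Lstring}}

It suffices to take $F=\prod_if(z_i)$ with $f=\sum_lf_lz^l$ a Laurent
polynomial, as these products span the symmetric Laurent polynomials. Let
$L$ be the operator $\eta(z)\mapsto f(z)\eta(sz)$, with matrix entries
$L_{l'l}=f_{l'-l}s^l$. Let $\Pi_+$ and $\Pi_-$ be the projections onto the
nonnegative and the negative powers of $z$.

For $|s|<1$ the operator $L\Pi_+$ has kernel $f(z)/(1-sz/w)$ on the unit
circle. The Fredholm expansion and Cauchy's determinant give
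\begin{equation*}
D(u):=\sum_{n=0}^{\infty}u^ns^{\binom n2}
\Bigl\langle\prod_{i=1}^nf(z_i)\Bigr\rangle_s=\det(1+uL\Pi_+).
\end{equation*}
Hence, as a formal power series in $u$,
\begin{equation*}
\log D(u)=-\sum_{r=1}^{\infty}\frac{(-u)^r}{r}\sum_{\min_i l_i\geq0}
L_{l_1l_2}L_{l_2l_3}\cdots L_{l_rl_1}.
\end{equation*}
Adding $1$ to every $l_i$ multiplies a term by $s^r$, and the nonzero terms
form finitely many classes under such translations. Each class contributes
a multiple of $1/(1-s^r)$, which proves rationality. For $|s|>1$ we have
$1/(1-s^r)=-\sum_{l<0}s^{rl}$. So the continuation is obtained by changing
the overall sign and summing over $\min_il_i<0$ instead.

We expand the condition $\min_il_i<0$ by inclusion--exclusion over the
nonempty sets of indices $i$ with $l_i<0$. Recording a set of size $p$ by
its $p$ cyclic gaps, we find
\begin{equation*}
\log D(u)=\sum_{p=1}^{\infty}\frac{(-1)^{p-1}}{p}\tr\Theta^p,\qquad
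\Theta=\sum_{j=1}^{\infty}(-uL)^j\,\Pi_- .
\end{equation*}
That is, $D(u)=\det(1+\Theta)$ for $s=1/q$. The kernel of $L^j\Pi_-$ is
\begin{equation*}
f(z)f(sz)\cdots f(s^{j-1}z)\,\frac{q^jw/z}{1-q^jw/z}.
\end{equation*}

Consider the term of the Fredholm expansion indexed by $j_1,\dots,j_p$, with
$j_1+\cdots+j_p=n$. Substitute
$z_{\alpha}=q^{(j_{\alpha}-1)/2}\zeta_{\alpha}$ and move all the contours at
proportional speeds to $|\zeta_{\alpha}|=1$. No pole is crossed. The term
becomes $(-uq)^n/p!$ times the integral over the unit torus of
$F(\sum_{\alpha}[j_{\alpha}]\zeta_{\alpha})$ multiplied by
\begin{equation*}
\det_{\alpha,\beta}\frac1{1-q^{(j_{\alpha}+j_{\beta})/2}\zeta_{\beta}/\zeta_{\alpha}}
=q^{(\sigma-n)/2}\,
\frac{\prod_{\alpha\neq\beta}
(1-q^{|j_{\alpha}-j_{\beta}|/2}\zeta_{\beta}/\zeta_{\alpha})}
{\prod_{\alpha,\beta}
(1-q^{(j_{\alpha}+j_{\beta})/2}\zeta_{\beta}/\zeta_{\alpha})}.
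\end{equation*}
Here we have again used Cauchy's determinant, and $\sigma$ is computed from
the multiplicities $n_j=|\{\alpha:j_{\alpha}=j\}|$. There are
$p!/\prod_jn_j!$ terms with given $\bn$, and the numerator factors with
$j_{\alpha}=j_{\beta}$ supply the Haar measure of $\prod_jU(n_j)$. Comparing
coefficients of $u^n$ gives the lemma.

\end{document}
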